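\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\sect}[1]{\subsubsection*{\centering\normalfont\S.~#1.}}
\newcommand{\thm}[2]{\par\medskip #1.\ \emph{#2}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large A sharpening of the two congruences of \textsc{Frobenius}.}\\
---------
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
If $p^\kappa$ divides the order of a finite group $H$, the number $r_\kappa$ of subgroups of order $p^\kappa$ in $H$ is $\equiv 1 \pmod p$. \textsc{Frobenius} proved this in the form $r_{\kappa-1}\equiv r_\kappa$. He started from a second theorem, which amounts to saying that the number of homomorphisms of a finite cyclic group $F$ into $H$ is divisible by $\gcd(|F|,|H|)$. (\emph{Verallgemeinerung des Sylow'schen Satzes}, Sitzungsberichte Berlin 1895, 981--993; translated by \textsc{Andreev}, arXiv:1608.08813.) Both theorems are sharpened here by a single argument.

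\textsc{Yoshida} extended the second theorem to all finite abelian groups $F$ (J.~Algebra 156 (1993), 125--156). \textsc{Asai} and \textsc{Yoshida} conjectured that for every finite group $F$ the number $|\Hom(F,H)|$ is divisible by $\gcd(|F:F'|,|H|)$ (J.~Algebra 160 (1993), 273--285). Let the Sylow $p$-subgroup $A$ of $F/F'$ have order $p^s$ and invariants $p^{n_1},\dots,p^{n_q}$, where $n_1\ge\dots\ge n_q\ge1$. The $p$-part of the conjecture was known for $n_2\le1$ (\textsc{Asai} and \textsc{Takegahara}, Hokkaido Math.~J. 28 (1999)). The strongest result known to me is that of \textsc{Khudyakov}, who proved it for $n_2\le2$ (\emph{Another article on the number of homomorphisms}, arXiv:2511.16552). Applied to a quotient of $A$, his theorem gives the conjectured statement for arbitrary $F$ and $H$ with $s$ replaced by $n_1+\sum_{j\ge2}\min(n_j,2)$. There each $n_j$ after the first contributes at most $2$, however large it is. I shall show that each contributes more than half its value. Put
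\[
\mu=\mu(A)=n_1+\sum_{j\ge2}\Bigl(\Bigl\lfloor\frac{n_j}{2}\Bigr\rfloor+1\Bigr),
\]
and $\mu=0$ if $A=1$. Then $\mu>s/2$ whenever $A\ne1$.

\medskip
\emph{The number $|\Hom(F,H)|$ is divisible by $\gcd(p^\mu,|H|)$. In particular its square is always divisible by $\gcd(|F:F'|,|H|^2)$.}
\medskip

For invariants $p^n,\dots,p^n$ with $n\ge2$, the exponent $n+2(q-1)$ is thus raised to $n+(q-1)(\lfloor n/2\rfloor+1)$. The conjecture asks for $qn$.

The first theorem was refined to the modulus $p^2$, for odd $p$ and noncyclic Sylow subgroups, by \textsc{Kulakoff} (Math.~Ann. 104 (1931)) and \textsc{P.~Hall} (Proc.~London Math.~Soc. 40 (1936), 468--501). For higher powers, let $m_F(d)$ be the number of subgroups of index $d$ in $F$. \textsc{Butler} showed that $m_F(p^i)\equiv m_F(p^{i-1})\pmod{p^i}$ if $F$ is abelian of order $p^s$ and $2i\le s+1$ (Proc.~Amer.~Math.~Soc. 101 (1987), 771--775). \textsc{Takegahara} asked for which $p$-groups with $|F:F'|=p^s$ such congruences hold (RIMS K\^oky\^uroku 1140). He proved them for every finite group $F$ with $n_2\le1$, or with $q=2$ and $n_2=2$ (\emph{The number of subgroups of a finite group} (II), Comm.~Algebra 47 (2019), 1964--1972). In these cases $\mu=s$. With no condition on the invariants, I prove:

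\medskip
\emph{If $p^i>1$ is the highest power of $p$ in $d$, and $i\le\mu$, then}
\[
m_F(d)\equiv m_F(d/p)\pmod{p^{\min(i,\,\mu+1-i)}}.
\]
\emph{If $H$ has a Sylow $p$-subgroup $P$ of order $p^\lambda$, and $1\le i\le\mu=\mu(P/P')$, then}
\[
r_{\lambda-i}\equiv r_{\lambda-i+1}\pmod{p^{\min(i,\,\mu+1-i)}}.
\]

The same statements with $s$ in place of $\mu$, and in particular the full conjecture of Asai and Yoshida, are not proved here. One has $\mu=s$ exactly when $n_2\le2$. The smallest case left open has invariants $p^3,p^3$, where $\mu=5$.

The frame of the proof is taken from Khudyakov, who follows Yoshida. One splits off a cyclic factor of $A$, replaces it by an infinite cyclic group, and counts either the solutions or the non-solutions of the discarded relation. The new step is Theorem~II of \S.~2, which treats a factor of any order. It shows that either all the relevant conjugacy classes are large, or there is a central element with which Frobenius's grouping of elements into systems of powers can be carried out inside a coset. I also count subgroups of all orders at once, and not only complements. All three results then follow from Theorem~III of \S.~3.

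\sect{1}

Throughout, $p$ is a fixed prime and $v(x)$ is the exponent of $p$ in the integer $x$, with $v(0)=\infty$. An inequality $v(x)\ge h$ with $h\le0$ holds trivially. For an abelian group $A$ of order $p^s$ put
\[
\delta(A)=s-\mu(A)=\sum_{j\ge2}\Bigl\lfloor\frac{n_j-1}{2}\Bigr\rfloor .
\]
The invariants of a subgroup $B$ of $A$ are, term by term, at most those of $A$. Hence
\[
\delta(B)\le\delta(A),\qquad \mu(B)\ge\mu(A)-v(|A:B|). \tag{1.}
\]

Three auxiliary facts are needed. The first is classical; compare Hall, loc.~cit., and \textsc{Brauer}, Amer.~Math.~Monthly 76 (1969), 12--15.

\thm{I}{If two elements of a finite $p$-group are congruent modulo a normal subgroup $M$ of order at most $p^u$, then their $p^u$-th powers are equal.}

If $M\ne1$, choose a subgroup $M_1$ of index $p$ in $M$ that is normal in the whole group. Then $M/M_1$ is central of order $p$, so the $p$-th powers of the two elements are congruent modulo $M_1$. After at most $u$ such steps the modulus is trivial.

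\thm{II}{Let $X$ be a group such that $X/Z(X)$ is a finite $p$-group. If $y\in X$ has $p^b$ conjugates, then some element of $Z(X)$ is congruent to $y^{p^b}$ modulo $X'$.}

Since $C_X(y)$ contains $Z(X)$, there is a chain $C_X(y)=C_0<C_1<\dots<C_b=X$ in which each term is normal of index $p$ in the next. Put $y_0=y$, so that $y_0\in Z(C_0)$. Given $y_j\in Z(C_j)$, take $x\in C_{j+1}\setminus C_j$ and put
\[
y_{j+1}=\prod_{l=0}^{p-1}x^{-l}y_jx^{l}.
\]
The factors lie in the abelian group $Z(C_j)$. Conjugation by $x$ permutes them cyclically, because $x^p\in C_j$. Thus $y_{j+1}\in Z(C_{j+1})$, and $y_{j+1}\equiv y_j^p$ modulo $X'$. The element $y_b$ is the one required.

The third fact is a form of \textsc{Brown}'s theorem on the Euler characteristic of the poset of $p$-subgroups (Invent.~Math. 29 (1975), 1--5). It can be deduced from Frobenius's second theorem.

\thm{III}{Let $f$ be an integer-valued function on the $p$-subgroups of a finite group $E$, constant on conjugacy classes, and put $f^+(Q)=\sum_{U\le Q}f(U)$. Then
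\[
\sum_U f(U)=\sum_Q c_Q\,f^+(Q),
\]
where $Q$ runs through representatives of the classes of $p$-subgroups, and the $c_Q$ are integers with $v(c_Q)\ge v(|E:Q|)$.}

Define integers $w(R)$, by descending induction, through the condition that $\sum_{R\ge Q}w(R)=1$ for every $p$-subgroup $Q$, the sum being over $p$-subgroups $R$. Then $w$ is constant on conjugacy classes and $\sum_Uf(U)=\sum_Rw(R)f^+(R)$. So we may take $c_Q=|E:M|\,w(Q)$, where $M=N_E(Q)$. It remains to show that $v(w(Q))\ge v(|M:Q|)$, and we may assume this for all larger $p$-subgroups.

Let $h$ be the number of elements $xQ$ of $p$-power order in $M/Q$. By Frobenius's theorem $v(h)\ge v(|M:Q|)$. Adding the defining equations for the $h$ subgroups $\langle Q,x\rangle$, counted with repetition, gives
\[
h=\sum_{R\ge Q}w(R)\,|M\cap R:Q| .
\]
If $R>Q$, the conjugates of $R$ under $M$ together contribute
\[
|M:N_M(R)|\;w(R)\;|M\cap R:Q| .
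\]
The group $N_M(R)/(M\cap R)$ embeds in $N_E(R)/R$, so the $p$-part of its order divides $w(R)$. Hence the $p$-part of $|M:Q|$ divides this contribution. It therefore also divides the one remaining term, which is $w(Q)$.

\sect{2}

Let $E$ be a finite group, and $G$ a normal subgroup such that $A=E/G$ is an abelian $p$-group. For every integer $u$, let $N_u$ be the number of subgroups $U$ of $E$ with
\[
|U|=p^u,\qquad U\cap G=1 .
\]
Thus $N_u=0$ if $u<0$ or $p^u>|A|$.

In this section $E$ is a group of order $p^e$, and $A=\langle a\rangle\times A_1$, where $a$ has order $p^n>1$. Let $X$ be the subgroup of $E\times\Z$ formed by the pairs $(x,d)$ with $xG\in a^dA_1$, and call $d$ the \emph{degree} of the pair. The elements of degree $0$ form a normal subgroup $K$ of order $p^{e-n}$. We identify it with a subgroup of $E$, so that $G\le K$. The pairs with $xG=a^d$ form a normal subgroup $L$, and
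\[
X'\le G=K\cap L,\qquad X/L\cong A_1 .
\]
The element $\zeta=(1,p^n)$ is central and lies in $L$, and $X/\langle\zeta\rangle\cong E$. In particular $X/Z(X)$ is a finite $p$-group.

For $j\ge0$ let $\CU_j$ be the finite set of subgroups of index $p^j$ in $X$ that meet $G$ trivially. These subgroups are abelian, because $X'\le G$. The following congruence is a counterpart for subgroups of a theorem of \textsc{Gordon} and \textsc{Rodriguez-Villegas} on groups that map onto $\Z$ (J.~Algebra 350 (2012), 300--307).

\thm{I}{For every $i\ge1$ one has $|\CU_i|\equiv|\CU_{i-1}|\pmod{p^i}$.}

Sort the subgroups $U$ by $V=U\cap K$. Fix $V\le K$ with $V\cap G=1$, and put $M=N_X(V)$. Since $\zeta\in M$, the degrees of the elements of $M$ form a group $p^t\Z$. The members of $\CU_j$ that meet $K$ in $V$ are the groups $V\langle x\rangle$, where $x\in M$ has degree $p^j/|K:V|$. They correspond bijectively to the cosets $xV$. Their number is therefore $|M\cap K:V|$ if $p^j\ge p^t|K:V|$, and $0$ otherwise.

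So $V$ contributes to $|\CU_i|-|\CU_{i-1}|$ only if $p^i=p^t|K:V|$. In that case $V$ has $p^t|K:M\cap K|$ conjugates, each contributing $|M\cap K:V|$. Together they contribute exactly $p^i$.

\medskip
Let $Y$ be the set of elements of $L$ whose degree is one of $1,p,p^2,\dots$. Let $S$ consist of those $y\in Y$ for which $\zeta\in\langle y\rangle$. An element $y\in Y$ of degree $p^c$ lies in $S$ if and only if $c\le n$ and $y^{p^{n-c}}=\zeta$.

If $U\in\CU_j$, then $U\cap L$ has $p$-power index in $L$, and the degree is injective on it. Hence $U\cap L=\langle y\rangle$ for exactly one $y\in Y$. Let $\nu_j(y)$ be the number of $U\in\CU_j$ that belong to $y$ in this way. The members of $\CU_j$ that contain $\zeta$ correspond to the subgroups of index $p^j$ in $E$ that meet $G$ trivially. Therefore
\[
\sum_{y\in Y}\nu_j(y)=|\CU_j|,\qquad \sum_{y\in S}\nu_j(y)=N_{e-j}. \tag{1.}
\]
Only finitely many terms of these sums differ from $0$.

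\thm{II}{Put $\rho=\lfloor n/2\rfloor+1$. At least one of the two sets $S$ and $Y\setminus S$ can be divided into finite systems with the following properties. Within a system the degree $p^c$, the number $p^b$ of conjugates in $X$, and each of the numbers $\nu_j(y)$ are constant. The number of elements of the system is $p^\sigma$, where
\[
\sigma\ge b\quad\text{and}\quad\sigma\ge\rho-c .
\]}

Put $k=n+1-\rho=\lceil n/2\rceil$. Then $1\le k\le n$, $\rho\le n$ and $k+1\ge\rho$.

Suppose first that $L\cap Z(X)$ contains no element of degree $p^k$. Let $y\in Y$ have degree $p^c$ and $p^b$ conjugates. By Theorem~II, \S.~1, there is a central element congruent to $y^{p^b}$ modulo $G$. It lies in $L$ and has degree $p^{b+c}$. None of its powers has degree $p^k$, so $b+c\ge k+1\ge\rho$. The conjugacy classes contained in $S$ are then systems of the required kind.

Suppose next that $z\in L\cap Z(X)$ has degree $p^k$. Then $\bar X=X/\langle z\rangle$ is a finite $p$-group, and its elements have a degree defined modulo $p^k$. The map $x\mapsto(\bar x,\deg x)$ identifies $X$ with the group of those pairs $(\xi,d)\in\bar X\times\Z$ for which $d\equiv\deg\xi\pmod{p^k}$. Let $p^h$ be the order of $\bar\zeta$, and put $l=\max(k,h)$. The residue classes $t$ modulo $|\bar X|$ with $t\equiv1\pmod{p^l}$ form a multiplicative $p$-group $\Gamma$. This group acts on the set $X$ by
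\[
\gamma_t(\xi,d)=(\xi^t,d),\qquad\text{that is,}\qquad
\gamma_t(x)=x^t\,z^{-(t-1)\deg(x)/p^k}.
\]

Each permutation $\gamma_t$ preserves degrees, commutes with conjugation, and fixes $\zeta$. It maps $L$ onto itself, since $z\in L$. On $K$ it is the $t$-th power map, and so it maps every subgroup of $K$ onto itself. Its restriction to any abelian subgroup of $X$ is an injective homomorphism.

Hence, if $U\in\CU_j$, then $\gamma_t(U)$ is a subgroup with the same set of degrees as $U$ and the same intersection with $K$. It therefore belongs to $\CU_j$. If $U\cap L=\langle y\rangle$, then $\gamma_t(U)\cap L=\langle\gamma_t(y)\rangle$. Thus $\nu_j(\gamma_t(y))=\nu_j(y)$, and $\gamma_t$ preserves both $Y$ and $S$.

As systems we take the orbits on $Y$ of the finite $p$-group $X/Z(X)\times\Gamma$, the first factor acting by conjugation. On each of them $c$, $b$ and the $\nu_j$ are constant, and each lies in $S$ or in $Y\setminus S$. The system of $y$ contains the conjugacy class of $y$, so $\sigma\ge b$. It also contains the $\Gamma$-orbit of $y$. If $\bar y$ has order $p^f$, that orbit has $p^{\max(0,f-l)}$ elements. It remains to show that $f-l\ge\rho-c$ for all $y$ with $c<\rho$ in one of the two sets.

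If $h=0$, take $Y\setminus S$. Here $l=k$, and $\zeta$ is the only element of degree $p^n$ in $\langle z\rangle$. The element $y^{p^{n-c}}$ has degree $p^n$ and differs from $\zeta$, so it does not lie in $\langle z\rangle$. Hence $f\ge n-c+1$, and
\[
f-l\ge n-c+1-k=\rho-c .
\]
If $h\ge1$, take $S$. Here $\bar y^{\,p^{n-c}}=\bar\zeta\ne1$, so $f=n-c+h$, and
\[
f-l=n-c+\min(h-k,\,0)\ge n-c+1-k=\rho-c .
\]

\sect{3}

Butler's congruence will be needed. It follows at once from Theorem~I, \S.~2.

\thm{I}{If $E$ is abelian of order $p^e$ and $G=1$, then for every integer $u$
\[
v(N_u-N_{u+1})\ge\min(e-u,\;u+1).
\]}

We may assume that $E\ne1$ and $i=e-u\ge1$. In \S.~2 take for $\langle a\rangle$ a cyclic factor of the largest order. Then $L\cong\Z$ and $X=L\times A_1$, and $y\in Y$ lies outside $S$ exactly when its degree $p^c$ exceeds $p^n$.

For such a $y$, a subgroup $U$ with $U\cap L=\langle y\rangle$ is given by its projection $B\le A_1$ and a homomorphism of $B$ into $L/\langle y\rangle\cong\Z/p^c\Z$. There are $|B|$ such homomorphisms. The index of $U$ is $p^{c+e-n}/|B|$, and if this is at most $p^i$ then $|B|\ge p^{u+1}$. So $v(\nu_i(y))$ and $v(\nu_{i-1}(y))$ are at least $u+1$. The assertion now follows from formula (1.) and Theorem~I of \S.~2.

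\thm{II}{If $E$ has order $p^e$ and $A=E/G$ is abelian, then for every integer $u$
\[
v(N_u-N_{u+1})\ge\min\bigl(e-u,\;u-\delta(A)\bigr).
\]}

The proof is by induction on $|A|=p^s$. We may assume that $0\le u\le s$ and $i=e-u\ge1$. Otherwise either the right side is not positive, or $N_u=N_{u+1}=0$.

Let $A$ first be cyclic, generated by $xG$, and let $|G|=p^g$. Then $\delta(A)=0$, and $N_u$ is the number of solutions of $y^{p^u}=1$ in the coset $x^{p^{s-u}}G$.

If $g\ge u$, then $G$ contains a normal subgroup $M$ of $E$ of order $p^u$. By Theorem~I, \S.~1, the solutions counted by $N_u$ form a union of cosets of $M$. The same holds for $N_{u+1}$ if $u<s$, while $N_{s+1}=0$. So both numbers are divisible by $p^u$.

If $g<u$, the same theorem gives $y^{p^u}=x^{p^s}$ for every $y$ in the coset. So $N_u$ is $p^g$ or $0$, according as $x^{p^s}=1$ or not. For $u<s$ it follows that $N_u=N_{u+1}$. For $u=s$ the difference is $N_s$, which is divisible by $p^g=p^{e-u}$. This settles the cyclic case.

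Now let $A$ be noncyclic. In \S.~2 take for $\langle a\rangle$ a cyclic factor of the smallest order $p^n$. Then
\[
\delta(A)=\delta(A_1)+n-\rho . \tag{1.}
\]
Put $\Delta(y)=\nu_i(y)-\nu_{i-1}(y)$. By formula (1.) and Theorem~I of \S.~2,
\[
N_u-N_{u+1}=\sum_{y\in S}\Delta(y)\equiv-\sum_{y\in Y\setminus S}\Delta(y)\pmod{p^i}. \tag{2.}
\]
We are therefore free to estimate whichever of the two sums we prefer.

Let $y\in Y$ have degree $p^c$ and $p^b$ conjugates. Put
\[
C=C_X(y),\qquad E^*=C/\langle y\rangle,\qquad G^*=(C\cap L)/\langle y\rangle .
\]
Since $|X:\langle y\rangle|=p^c|K|$, the group $E^*$ has order $p^{e^*}$ with $e^*=e-n+c-b$. The quotient $E^*/G^*$ is isomorphic to a subgroup of $X/L\cong A_1$.

Every subgroup counted by $\nu_j(y)$ is abelian and contains $y$, so it lies in $C$. Conversely, a subgroup that meets $L$ in $\langle y\rangle$ meets $G$ trivially. Hence $\nu_j(y)$ is the number of subgroups of index $p^{j-b}$ in $E^*$ that meet $G^*$ trivially. If $N^*$ denotes the numbers belonging to $E^*$ and $G^*$, this says
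\[
\Delta(y)=N^*_{u^*}-N^*_{u^*+1},\qquad u^*=e^*-(i-b)=u-n+c .
\]
By the induction hypothesis and formula (1.) of \S.~1,
\[
v(\Delta(y))\ge\min\bigl(i-b,\;u-n+c-\delta(A_1)\bigr).
\]
By (1.) this reads
\[
v(\Delta(y))\ge\min\bigl(i-b,\;u-\delta(A)-(\rho-c)\bigr). \tag{3.}
\]

Choose the sum in (2.) that extends over the set given by Theorem~II, \S.~2. Each system contributes $p^\sigma\Delta(y)$ to it, with $\sigma\ge b$ and $\sigma\ge\rho-c$. By (3.),
\[
v\bigl(p^\sigma\Delta(y)\bigr)\ge\min\bigl(i,\;u-\delta(A)\bigr).
\]
Together with (2.) this proves the theorem.

\thm{III}{Let $E$ be any finite group, $G$ a normal subgroup such that $A=E/G$ is an abelian $p$-group, and $e=v(|E|)$. Then for every integer $u$
\[
v(N_u-N_{u+1})\ge\min\bigl(e-u,\;u-\delta(A)\bigr).
\]
If $p$ does not divide $|G|$, then $u-\delta(A)$ may be replaced by $u+1$.}

Apply Theorem~III, \S.~1, to the function $f$ that equals $1$ on the subgroups counted by $N_u$, equals $-1$ on those counted by $N_{u+1}$, and vanishes elsewhere. Let $Q$ be a subgroup of order $p^{e-l}$. Then $f^+(Q)$ is the corresponding difference for $Q$ and its normal subgroup $Q\cap G$, and $Q/(Q\cap G)$ embeds in $A$. By Theorem~II,
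\[
v(f^+(Q))\ge\min\bigl(e-l-u,\;u-\delta(A)\bigr).
\]
As $v(c_Q)\ge l$, the first assertion follows. If $p$ does not divide $|G|$, every $Q$ is abelian and meets $G$ trivially, and Theorem~I can be used in place of Theorem~II.

\sect{4}

If a group $A$ acts on a group $G$, a \emph{crossed homomorphism} is a map $\alpha\colon A\to G$ with $\alpha(xy)=\alpha(x)\cdot{}^x\alpha(y)$.

\thm{I}{If a finite abelian $p$-group $A$ acts on a finite group $G$, the number of crossed homomorphisms of $A$ into $G$ is divisible by $\gcd(p^{\mu(A)},|G|)$.}

The crossed homomorphisms correspond to the complements of $G$ in $E=G\rtimes A$. If $|A|=p^s$, their number is $N_s$, while $N_{s+1}=0$. In Theorem~III, \S.~3, take $u=s$. Then $e-u=v(|G|)$ and $u-\delta(A)=\mu(A)$.

\medskip
The passage from here to homomorphisms is that of Asai and Yoshida.

\thm{II}{If a finitely generated group $F$ has the finite abelian $p$-group $A$ as a quotient, then for every finite group $H$ the number $|\Hom(F,H)|$ is divisible by $\gcd(p^{\mu(A)},|H|)$.}

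Let $A=F/F_0$, and sort the homomorphisms by their restrictions $\theta$ to $F_0$. Fix one extension $\varphi_0$ of $\theta$, and let $G$ be the centralizer of $\theta(F_0)$ in $H$. Then $\varphi_0(F)$ normalizes $G$, and conjugation by it defines an action of $A$ on $G$.

If $\varphi$ is any extension of $\theta$, then $\varphi(x)$ and $\varphi_0(x)$ act in the same way on $\theta(F_0)$. So $\alpha(x)=\varphi(x)\varphi_0(x)^{-1}$ lies in $G$. It depends only on $xF_0$, and $\alpha$ is a crossed homomorphism of $A$ into $G$. Conversely every crossed homomorphism $\alpha$ gives an extension $x\mapsto\alpha(xF_0)\varphi_0(x)$.

The map $\theta$ has $|H:G|$ conjugates under $H$, all with the same number of extensions. By Theorem~I the total number of their extensions is divisible by $|H:G|\gcd(p^{\mu(A)},|G|)$, and hence by $\gcd(p^{\mu(A)},|H|)$.

\thm{III}{For any finite groups $F$ and $H$, the number $|\Hom(F,H)|^2$ is divisible by $\gcd(|F:F'|,|H|^2)$. In particular, if $|H|^2$ divides $|F:F'|$, then $|H|$ divides $|\Hom(F,H)|$, as Asai and Yoshida conjectured.}

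For each prime $p$, apply Theorem~II to the Sylow $p$-subgroup $A$ of $F/F'$, and use $2\mu(A)\ge v(|A|)$.

\medskip
The exponent $\mu(A)$ in Theorem~II cannot be replaced by any number greater than $s=v(|A|)$. Indeed $A$ has exactly $p^s$ homomorphisms into a cyclic $p$-group of large order. So the exponent obtained is within a factor $2$ of the best possible for every $A$.

\sect{5}

\thm{I}{Let a finitely generated group $F$ have the finite abelian $p$-group $A$ as a quotient. If $d$ is a positive integer with $v(d)=i\ge1$, then
\[
v\bigl(m_F(d)-m_F(d/p)\bigr)\ge\min\bigl(i,\;\mu(A)+1-i\bigr).
\]}

Let $A=F/F_0$, $|A|=p^s$ and $d=p^id'$. Sort the subgroups $U$ of index $d$ or $d/p$ by $D=U\cap F_0$. The index $|F_0:D|$ has the form $p^jd'$ with $0\le j\le i$. Fix such a $D$, and put
\[
M=N_F(D),\qquad E=M/D,\qquad G=(M\cap F_0)/D,\qquad l=v(|F:M|).
\]
Then $E$ is finite, $E/G$ embeds in $A$, and $e=v(|E|)=s+j-l$.

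The subgroups $U$ with $U\cap F_0=D$ correspond to the subgroups of $E$ that meet $G$ trivially. Those of index $d$ and $d/p$ correspond to those of order $p^u$ and $p^{u+1}$, where $u=s+j-i$. Thus $e-u=i-l$, and the conjugacy class of $D$ contributes
\[
|F:M|\,(N_u-N_{u+1})
\]
to $m_F(d)-m_F(d/p)$. Now use Theorem~III, \S.~3. If $j\ge1$, the exponent of $p$ in this contribution is at least
\[
\min\bigl(i,\;u-\delta(A)\bigr)=\min\bigl(i,\;\mu(A)+j-i\bigr).
\]
If $j=0$, then $p$ does not divide $|G|$, and the exponent is at least $\min(i,\,s+1-i)$. Both bounds are at least the one asserted.

\medskip
For $n_2\le2$ the bound is $\min(i,\,s+1-i)$. This contains Takegahara's theorem and extends it to any number of invariants equal to $p^2$. In this form the bound cannot be improved. For an elementary abelian group of order $p^s$ and $1\le i\le s$,
\[
m_F(p^i)-m_F(p^{i-1})=m_F(p^{i-1})\,\frac{p^{s+1-i}-p^i}{p^i-1},
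\]
and the exponent of $p$ in this number is exactly $\min(i,\,s+1-i)$ unless $2i=s+1$.

\thm{II}{Let $H$ be a finite group with a Sylow $p$-subgroup $P$ of order $p^\lambda$, and let $r_\kappa$ be the number of subgroups of order $p^\kappa$ in $H$. Then for $1\le i\le\lambda$
\[
v(r_{\lambda-i}-r_{\lambda-i+1})\ge\min\bigl(i,\;\mu(P/P')+1-i\bigr).
\]
In particular $r_{\lambda-i}\equiv r_{\lambda-i+1}\pmod{p^i}$ whenever $|P:P'|\ge p^{4i-3}$.}

Write $\mu=\mu(P/P')$. Apply Theorem~III, \S.~1, in $H$ to the function $f$ that equals $1$ on subgroups of order $p^{\lambda-i}$, equals $-1$ on those of order $p^{\lambda-i+1}$, and vanishes elsewhere. Choose the representatives $Q$ inside $P$, and let $|P:Q|=p^l$, so that $v(c_Q)\ge l$.

If $l\ge i$, then $c_Q$ is already divisible by $p^i$. If $l<i$, then
\[
f^+(Q)=m_Q(p^{i-l})-m_Q(p^{i-l-1}).
\]
The abelian group $QP'/P'$ is a quotient of $Q$ and has index at most $p^l$ in $P/P'$. By formula (1.) of \S.~1 we have $\mu(QP'/P')\ge\mu-l$. Theorem~I therefore gives
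\[
v(f^+(Q))\ge\min\bigl(i-l,\;\mu+1-i\bigr).
\]
In both cases $v(c_Qf^+(Q))\ge\min(i,\,\mu+1-i)$, which proves the first assertion. If $|P:P'|=p^s$ with $s\ge4i-3$, then $\mu\ge(s+1)/2\ge2i-1$, and the minimum equals $i$.

\medskip
The difference between $\mu$ and $s$ enters at a single place, Theorem~II of \S.~2. A system there contains both a conjugacy class and an orbit of $\Gamma$. Since $y$ may be conjugate to its images $\gamma_t(y)$, only the larger of the two cardinalities could be used, and not their product. I do not know how to recover this loss in general.

\end{document}
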